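\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}

\title{Sharp bounds for the transition polynomial of a ribbon graph\\ and for the number of Euler tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the extremal value of the weighted transition polynomial of a connected ribbon graph with $n$ edges, at every point $t\ge 0$. If the three weights at each edge sum to one and are bounded away from zero, then the maximum for $t\le 1$ and the minimum for $t\ge 1$ are of order $(n/\log n)^{(t-1)/2}$.

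In particular, the largest number of Euler tours in a $4$-regular graph on $n$ vertices is of order $3^n\sqrt{\log n/n}$. More generally, in every Eulerian graph with $m$ edges and minimum degree at least four, a random transition system is an Euler tour with probability $O(\sqrt{\log m/m})$, and this is best possible for every bounded degree sequence. We also obtain sharp lower bounds for the expected number of boundary components of a random state and for the generating function of activities.
\end{abstract}

\section{Introduction}
The Euler tours of a directed graph are counted by a determinant~\cite{AEdB}. For undirected graphs the counting problem is $\#$P-complete~\cite{BW}, and even an asymptotic count for complete graphs takes considerable work~\cite{McKR}. The algebraic setting for the undirected problem is Martin's polynomial~\cite{Mar} together with its weighted form, Jaeger's transition polynomial~\cite{Jae}. The latter was carried over to ribbon graphs by Ellis-Monaghan and Moffatt~\cite{EMM}, and to Bouchet's multimatroids~\cite{Bou} by Brijder and Hoogeboom~\cite{BH}.

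Graphs may have loops and multiple edges. A \emph{transition} at a vertex of even degree is a partition of its half-edges into pairs, and a \emph{transition system} $T$ consists of a transition at every vertex. Following the pairs decomposes the edges into closed trails, the \emph{trails of $T$}. We write $c(T)$ for their number, and identify Euler tours with the systems having $c(T)=1$.

\begin{definition}
Let $F$ be a $4$-regular graph, and let $\x$ assign a weight to each of the three transitions at each vertex. The \emph{weighted transition polynomial} of $F$ is
\[ Q(F;\x,t):=\sum_T \x_T\, t^{c(T)-1},\]
where $\x_T$ is the product of the weights of the transitions in $T$. When all weights equal one we write $Q(F;t)$.
\end{definition}

If $F$ is the medial graph of a connected ribbon graph $\bG$, then this is the transition polynomial of the tight $3$-matroid $Z(\bG)$, whose bases are the Euler tours of $F$. Merino, Moffatt and Noble~\cite{MMN} expanded the transition polynomial of a multimatroid as a sum over its bases. Given a total ordering $\prec$ of the edges of $\bG$, an edge is \emph{active} with respect to a basis $B$ if it is not interlaced, along the tour $B$, with any smaller edge. Let $\act_\prec(B)$ be the set of active edges. The unweighted case of their expansion reads as follows.

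\begin{theorem}[Merino, Moffatt and Noble~\cite{MMN}]\label{thm:mmn}
Let $\bG$ be a ribbon graph with a total ordering $\prec$ of its edges. Then, summing over the bases of $Z(\bG)$,
\[ Q(Z(\bG);t)=\sum_B (1+t/2)^{|\act_\prec(B)|}.\]
\end{theorem}

The least edge is always active, so $Q(Z(\bG);t)/(t+2)$ has non-negative coefficients. Comparison with $t=1$ gives the following.

\begin{corollary}\label{cor:trivial}
If $\bG$ has $n\ge1$ edges, then $3^{-n}Q(Z(\bG);t)$ is at most $(t+2)/3$ for $0\le t\le1$, and at least $(t+2)/3$ for $t\ge1$.
\end{corollary}

Thus a $4$-regular graph on $n$ vertices has at most $2\cdot3^{n-1}$ Euler tours. Bounds of this kind, which differ from $3^n$ by a constant factor, go back to Las Vergnas~\cite{LV} and, at the point $t=2$ where $Q$ counts Eulerian orientations, to Schrijver~\cite{Sch}. In the other direction, the average of $3^{-n}Q(F;t)$ over all ways of joining $4n$ half-edges into edges is
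\[ \prod_{i=1}^{2n-1}\frac{2i+t}{2i+1}=\Theta\big(n^{(t-1)/2}\big).\]
(See~\cite{Sch} for such averaging, and Creed~\cite{Cre} for the Euler tours of random regular graphs.) The two estimates differ by a power of $n$, and the purpose of this paper is to close the gap. The multimatroid axioms cannot do so, since Corollary~\ref{cor:trivial} is exact for some tight $3$-matroids of every order.

It turns out that neither estimate is the truth. Our first main result, Theorem~\ref{thm:main}, shows that every connected ribbon graph with $n\ge2$ edges satisfies
\begin{equation}\label{eq:intro}
Q(Z(\bG);\x,t)\le\Big(\frac{a\,n}{\log n}\Big)^{(t-1)/2}\quad(0\le t\le1),
\end{equation}
with the inequality reversed for $1\le t\le t_0$. Here the three weights at each edge sum to one and are at least $\varepsilon$, and $a>0$ depends only on $\varepsilon$ and $t_0$. Our second main result, Theorem~\ref{thm:sharp}, shows that this is best possible apart from the value of $a$, for every $t$ and every choice of weights. Our third, Theorem~\ref{thm:euler}, extends both statements to Eulerian graphs of higher degree. In particular, for every bounded sequence of even degrees $d_v\ge4$ with sum $2m$, the maximum number of Euler tours is of order
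\[ \sqrt{\frac{\log m}{m}}\ \prod_v(d_v-1)!!.\]
The nearest analogue that we know of is McKay's upper bound for the number of spanning trees of a regular graph~\cite{McK}, which has the subexponential factor $\log n/n$. There, as here, the logarithm comes from the largest possible girth.

The proof of~\eqref{eq:intro} compares $c(T)-1$, for a random $T$, with a Poisson variable of mean $\frac12\log(n/\log n)$. Section~\ref{sec:prelim} sets up the comparison. In Section~\ref{sec:cycles} we show that every $4$-regular graph has enough cycles to supply the right number of trails with lengths up to a small power of $n$. This uses a weighted version of an eigenvalue bound of Kotani and Sunada~\cite{KS}. In Section~\ref{sec:main} we turn that count into a Poisson comparison, by a local coupling in the spirit of the Chen--Stein method~\cite{BHJ}. We then reach the longer trails by splitting off most of the vertices and iterating. Section~\ref{sec:sharp} constructs the extremal graphs by switchings of the kind used in~\cite{ES,MWW}. Finally, Section~\ref{sec:euler} contains the applications to Euler tours and activities.

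\section{Ribbon graphs and random transition systems}\label{sec:prelim}
Regard each edge of a ribbon graph $\bG$ as a rectangle, two of whose sides are attached to vertices. Assume that there are no isolated vertices. The remaining arcs of the vertex boundaries join the corners of the rectangles in pairs. Taking the rectangles as vertices, their corners as half-edges and these arcs as edges gives a $4$-regular graph $F$, the \emph{medial graph} of $\bG$. It is connected exactly when $\bG$ is.

The three transitions at a vertex of $F$ correspond to keeping, deleting and half-twisting an edge of $\bG$. The trails of a transition system are the boundary components of the resulting ribbon graph. So for connected $\bG$ we have $Q(Z(\bG);\x,t)=Q(F;\x,t)$, and the topological transition polynomial of $\bG$ is $t$ times this; see~\cite[Section~6]{MMN}. Conversely, every pairing of the corners arises from a ribbon graph: join the paired corners by arcs, and attach a disc to each closed curve formed by these arcs and the attaching sides. We may therefore work with $4$-regular graphs throughout.

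A \emph{weighted graph} is a $4$-regular graph $F$, not necessarily connected, with non-negative weights $\x$ summing to one at each vertex. It is \emph{$\varepsilon$-balanced} if every weight is at least $\varepsilon$. The letter $T$ denotes a random transition system whose transitions are chosen independently with these probabilities, and $c:=c(T)$. Thus
\[ Q(F;\x,t)=\E\, t^{c-1},\]
where $0^0=1$. The next two examples show what a proof of~\eqref{eq:intro} has to use.

\begin{example}
Take $n$ skew classes, each a copy of $\mathbb Z/3\mathbb Z$, and let the circuits be the transversals with sum zero. This defines a tight $3$-matroid whose transition polynomial is $3^{n-1}(t+2)$. So~\eqref{eq:intro} fails for tight $3$-matroids in general.
\end{example}

\begin{example}\label{eg:bouquet}
Let $\bG$ have one vertex and $n$ pairwise interlaced orientable loops. A spanning ribbon subgraph has one boundary component if it has an even number of edges, and two otherwise. Give weight $1/2$ to keeping and to deleting each edge, and weight zero to twisting it. Then $Q(Z(\bG);\x,t)=(1+t)/2$ for every $n\ge1$. So all three transitions are needed, and~\eqref{eq:intro} has no analogue for the delta-matroid of a ribbon graph.
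\end{example}

The following notion lets us treat all values of $t$ together. Logarithms are natural.

\begin{definition}
Let $t\ge0$, and let $W$ be a random variable with values in $\mathbb N=\{0,1,\dots\}$ and finite exponential moments. The \emph{rate} of $W$ at $t$ is
\[ \rho_t(W):=\frac{\log\E\,t^W}{t-1}\quad(t\ne1),\qquad \rho_1(W):=\E W.\]
\end{definition}

We usually omit the subscript. Put $\phi(j):=1+t+\dots+t^{j-1}$, so that $\E\,t^W=1+(t-1)\E\phi(W)$. If $t\le t_0$ and $t_0\ge2$, then $\phi(j)\le t_0^j$.

\begin{lemma}\label{lem:rate}
Let $0<t\le t_0$ with $t_0\ge2$. Then each of the following holds.
\begin{enumerate}
\item\label{r1} $\rho(W)\ge\rho(W')$ if and only if $\E\phi(W)\ge\E\phi(W')$. In particular, $\rho$ is non-negative and respects stochastic domination.
\item\label{r2} $\rho$ is additive over independent sums. A Poisson variable of mean $\lambda$ has rate $\lambda$, and a Bernoulli variable of mean $1/2$ has rate at least $1/(1+t_0)$.
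\item\label{r3} $\rho(W)\le\E\phi(W)/\Prob(W=0)$.
\item\label{r4} If $\E\phi(W)\ge\E\phi(W')-\eta$ and $\Prob(W'=0)\ge u\ge2t_0\eta>0$, then $\rho(W)\ge\rho(W')-2\eta/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $t=1$ is clear. For $t\ne1$, the first three parts follow from the definition, the bounds $1-1/y\le\log y\le y-1$, and $\E\,t^W\ge\Prob(W=0)$. Under the hypotheses of the last part,
\[ \rho(W)-\rho(W')\ge\frac1{t-1}\log\Big(1-\frac{(t-1)\eta}{\E\,t^{W'}}\Big)\ge-\frac{2\eta}u.\qedhere\]
\end{proof}

\section{Counting cycles}\label{sec:cycles}
Throughout this section and the next, fix $0<\varepsilon\le1/3$ and let $F$ be an $\varepsilon$-balanced weighted graph with $n$ vertices. Put
\[ \kappa:=1-2\varepsilon,\qquad \theta:=\frac{\log(1/\kappa)}{80\log(1/\varepsilon)},\qquad L:=\lceil n^{2\theta}\rceil,\qquad r:=\Big\lfloor\frac{\log n}{4\log(1/\varepsilon)}\Big\rfloor.\]
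Every weight lies in $[\varepsilon,\kappa]$, and
\begin{equation}\label{eq:param}
0<\theta\le1/80,\qquad \varepsilon^{2r}\ge n^{-1/2},\qquad \kappa^r=O(L^{-10}).
\end{equation}
Until the end of Subsection~\ref{ss:poisson}, implied constants depend only on $\varepsilon$, and $n$ is sufficiently large in terms of $\varepsilon$.

A \emph{cycle} has no repeated vertex; loops and pairs of parallel edges are cycles. Let $w(C)$ be the probability that the cycle $C$ is a trail of $T$. This is a product of $|C|$ weights. We say that $F$ is \emph{rich} if
\[ \mu:=\sum_{C:\,|C|\le2L}w(C)>L^2.\]

\subsection{Rich graphs}
Rich graphs are handled by a concentration inequality.

\begin{theorem}[McDiarmid and Reed~\cite{MR}]\label{thm:MR}
Let $f\ge0$ be a function of finitely many independent random variables, and let $f_i$ be its infimum over the $i$th variable. Suppose that $f-f_i\le1$ for all $i$ and that $\sum_i(f-f_i)\le af$. Then for all $y>0$,
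\[ \Prob(f\le\E f-y)\le\exp\Big(-\frac{y^2}{2(a\E f+y/3)}\Big).\]
\end{theorem}

\begin{lemma}\label{lem:rich}
If $F$ is rich, then $c-1$ stochastically dominates a binomial variable with $\lfloor L/40\rfloor$ trials and success probability $1/2$.
\end{lemma}

\begin{proof}
Let $f$ be half the number of trails of $T$ that are cycles of length at most $2L$. Changing the transition at $v$ destroys only the trails through $v$, of which there are at most two. So Theorem~\ref{thm:MR} applies with $a=2L$ and $\E f=\mu/2$. Taking $y=\mu/4$ gives
\[ \Prob(c\le L^2/2)\le\Prob(f\le\mu/4)\le e^{-\mu/(40L)}\le2^{-\lfloor L/40\rfloor}.\]
The right side is the probability that the binomial variable is zero, and that variable never exceeds $L^2/2-1$.
\end{proof}

\subsection{Graphs that are not rich}
Assume in this subsection that $F$ is not rich. By~\eqref{eq:param}, $F$ has at most $L^2n^{1/2}=O(n^{0.55})$ cycles of length at most $2r$. Delete one edge from each, obtaining a subgraph $H$ of girth greater than $2r$. Let $\mathcal C$ be the set of cycles of $H$ of length at most $L$.

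We define two symmetric matrices indexed by the half-edges of $F$. The permutation matrix $R$ exchanges the two halves of each edge. The entry $S(h,h')$ is the probability that $T$ pairs $h$ with $h'$. If a vertex has weights $x_1,x_2,x_3$, then its block of $S$ has eigenvalues $1,2x_1-1,2x_2-1,2x_3-1$. Hence the spectrum of $S$ lies in $[-\kappa,1]$. The matrix $P:=RS$ is doubly stochastic.

A \emph{walk} of length $\ell$ is a sequence $\omega=(h_1,\dots,h_\ell)$ of half-edges whose \emph{weight}
\[ w(\omega):=\prod_{i=1}^{\ell-1}P(h_i,h_{i+1})\]
is positive. It visits vertices $v_0,\dots,v_\ell$, leaving $v_{i-1}$ along $h_i$. Thus all our walks are non-backtracking. The extensions of $\omega$ by a given number of steps, at either end, have total weight $w(\omega)$.

A walk is a \emph{lasso} if $\ell\le2L$, the vertices $v_0,\dots,v_{\ell-1}$ are distinct, and $v_\ell$ is one of them. A \emph{tangle} consists of a lasso in $F$ together with a walk in $H$ that has length between $r$ and $L$ and has both ends on the lasso. Its weight is the product of the two weights.

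\begin{lemma}\label{lem:tangle}
The total weight of all tangles is $O(L^{-3})$.
\end{lemma}

\begin{proof}
A lasso ends by going once round a cycle $C$ of length at most $2L$. There are $2|C|$ ways to do this, each of weight at most $w(C)/\varepsilon$. For each of the at most $2L$ lengths of the initial part, summing over that part contributes a factor of at most one. So lassos have total weight $O(L^2\mu)=O(L^4)$.

As $H$ has girth greater than $2r$, it has at most one walk of length $r$ from a given vertex to a given vertex. So a walk in $H$ of length $\ell\ge r$ with given ends is determined by its first $\ell-r$ steps, and such walks have total weight at most $4\kappa^{r-1}=O(L^{-10})$. For each lasso there are $O(L^3)$ choices of the ends and the length.
\end{proof}

Let $R_H$, $S_H$ and $P_H=R_HS_H$ be the principal submatrices indexed by the half-edges of $H$. When all weights equal $1/3$, the first part of the next lemma is due to Kotani and Sunada~\cite{KS}. It gives nothing when $\kappa=1$, in keeping with Example~\ref{eg:bouquet}.

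\begin{lemma}\label{lem:spectrum}
Every non-real eigenvalue of $P_H$ has modulus at most $\sqrt\kappa$. The real eigenvalues lie in $[-1,1]$, and the largest is at least $1-n^{-1/6}$.
\end{lemma}

\begin{proof}
The spectrum of $S_H$ lies in $[-\kappa,1]$, so $(1-\kappa)S_H+\kappa I-S_H^2$ is positive semidefinite. Suppose that $P_H\psi=z\psi$, where $\|\psi\|=1$ and $z$ is not real. Then $S_H\psi=zR_H\psi$. Both $\psi^*S_H\psi$ and $\psi^*R_H\psi$ are real, so both vanish. Hence $|z|^2=\psi^*S_H^2\psi\le\kappa$. The real eigenvalues lie in $[-1,1]$ because $P_H$ is substochastic.

Let $V_+$ and $V_-$ be the real eigenspaces of $R_H$ for the eigenvalues $1$ and $-1$. Each has dimension $|E(H)|$. The symmetric matrix $M(z):=S_H-zR_H$ is singular exactly when $z$ is an eigenvalue of $P_H$. As $M(2)$ is negative definite on $V_+$, it has at most $|E(H)|$ positive eigenvalues. So it suffices to show that $M(z_0)$ has more than this, where $z_0:=1-n^{-1/6}$.

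Let $u\in V_+$ be the positive constant unit vector, and put $y:=u-S_Hu$. Each row sum of $S_H$ falls short of one by an amount in $[0,1]$, and the total shortfall is at most the number of deleted half-edges. Hence $\|y\|^2\le\langle u,y\rangle\le n^{-1/3}$. For $\psi\in V_-$ and real $s$, we get
\begin{multline*}
\langle\psi+su,\,M(z_0)(\psi+su)\rangle\\
\ge(z_0-\kappa)\|\psi\|^2-2n^{-1/6}|s|\,\|\psi\|+(n^{-1/6}-n^{-1/3})s^2.
\end{multline*}
For large $n$ this is positive unless $\psi=0$ and $s=0$. So $M(z_0)$ is positive definite on a subspace of dimension $|E(H)|+1$, as required.
\end{proof}

\begin{proposition}\label{prop:cycles}
There is a constant $A=A(\varepsilon)\ge1$ such that for $n^{-\theta}\le p\le1/2$,
\[ \sum_{C\in\mathcal C}|C|\,(1-p)^{|C|-1}w(C)\ge\frac1{2p}-A\log n.\]
\end{proposition}

\begin{proof}
The trace of $P_H^\ell$ is a sum over closed walks of length $\ell$ in $H$. A cycle $C$ of length $\ell$ contributes $2\ell\,w(C)$. Consider any other closed walk, with $\ell\le L$. A shortest cyclic interval of it that starts and ends at the same vertex is a lasso of length at most $\ell/2$. The rest of the walk has length at least $\ell/2>r$. So the closed walk is specified by a tangle and a starting position, and contributes at most the weight of that tangle. By Lemma~\ref{lem:tangle}, such walks contribute $O(L^{-2})$ in total. It is therefore enough to prove that
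\begin{equation}\label{eq:trace}
\sum_{\ell=\ell_0}^L(1-p)^\ell\tr P_H^\ell\ge\frac1p-O(\log n),
\end{equation}
where $\ell_0=O(\log n)$ is the least even integer with $\kappa^{\ell_0/2}\le n^{-2}$.

By Lemma~\ref{lem:spectrum}, the non-real eigenvalues contribute $O(1/n)$ to~\eqref{eq:trace}. A real eigenvalue $z$ contributes $\sum_{\ell=\ell_0}^Ly^\ell$, where $y=(1-p)z$. This is non-negative, since $|y|<1$ and $\ell_0$ is even. For the largest real eigenvalue we have $y\ge1-p-n^{-1/6}$, so its contribution is at least
\[ \frac{1-e^{-pL}}{p+n^{-1/6}}-\ell_0=\frac1p-\ell_0-o(1).\]
Here we used $pL\ge n^\theta$ and $n^{-1/6}/p^2=o(1)$.
\end{proof}

\section{Bounding the transition polynomial}\label{sec:main}
Give the vertices of $F$ labels that are uniform on $[0,1]$ and independent of each other and of $T$. A vertex is \emph{$p$-marked} if its label is at most $p$. Let $X(p)$ be the number of trails of $T$ with no $p$-marked vertex. It increases as $p$ decreases.

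We first show that, within a limited range of $p$, the process $X$ grows at least as fast as a Poisson process, up to a small error. We then remove the limit on the range by induction.

\subsection{A Poisson comparison}\label{ss:poisson}
Assume in this subsection that $F$ is not rich. An \emph{exit} of a cycle $C$ is a half-edge at a vertex of $C$ that is not part of an edge of $C$. From each exit, follow $T$ until reaching a vertex that is $p$-marked or lies on $C$. We say that $C$ is \emph{$p$-shielded} if none of these walks ends on $C$. Two facts are immediate.
\begin{enumerate}
\item[(S1)] Whether $C$ is $p$-shielded depends only on the transitions and labels outside $V(C)$.
\item[(S2)] If $C$ is $p$-shielded, then every trail of $T$ that meets $V(C)$, other than $C$ itself, contains a $p$-marked vertex.
\end{enumerate}

\begin{lemma}\label{lem:shield}
For $p\ge n^{-\theta}$,
\[ \sum_{C\in\mathcal C}w(C)\,\Prob(\text{$C$ is not $p$-shielded})=O(L^{-3}).\]
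\end{lemma}

\begin{proof}
Suppose that $C$ is not $p$-shielded. Then from some exit, $T$ follows a walk $\omega$ of length $\ell\le L$ whose internal vertices $v_1,\dots,v_{\ell-1}$ are distinct, unmarked and not on $C$, and for which one of the following holds:
\[ \text{(i) } \ell=L;\qquad\text{(ii) } v_\ell\in\{v_0,\dots,v_{\ell-1}\};\qquad\text{(iii) } v_\ell\in V(C)-\{v_0\}.\]
As the internal vertices are distinct, $T$ follows a given such walk with probability $w(\omega)$. Case (i) therefore contributes at most $2L\mu(1-p)^{L-1}=O(L^{-3})$ to the sum.

In case (ii), $\omega$ is a lasso. With $C$, read as a walk from $v_0$ to $v_0$, it forms a tangle of weight at least $w(C)w(\omega)$.

In case (iii), the vertices $v_0$ and $v_\ell$ cut $C$ into two arcs. The last edge of $\omega$ is not in $C$, so $\omega$ followed by a shorter arc is a lasso. The other arc has length greater than $r$. Together they form a tangle of weight at least $\varepsilon\,w(C)w(\omega)$.

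In cases (ii) and (iii) the tangle determines $C$ and $\omega$. So the result follows from Lemma~\ref{lem:tangle}.
\end{proof}

It is important in the next result that $h$ may depend on its first argument in an arbitrary way.

\begin{proposition}\label{prop:poisson}
Suppose that $F$ is not rich and that $n^{-\theta}\le p_1\le p_0\le1/(2A\log n)$. Let $Y$ be a Poisson variable, independent of $T$ and the labels, with mean
\[ \tfrac12\log(p_0/p_1)-A(p_0-p_1)\log n.\]
If $h:\mathbb N^2\to[0,1]$ is non-decreasing in its second argument, then
\[ \E\,h\big(X(p_0),\,X(p_1)-X(p_0)\big)\ge\E\,h\big(X(p_0),Y\big)-n^{-\theta}.\]
\end{proposition}

\begin{proof}
For $p_1\le p\le p_0$, put $\lambda(p):=1/(2p)-A\log n\ge0$, and let $Y_p$ be Poisson with mean $\int_{p_1}^p\lambda$. Define
\[ h_p(i,j):=\E\,h(i,j+Y_p),\qquad \Delta h_p(i,j):=h_p(i,j+1)-h_p(i,j).\]
Then $0\le\Delta h_p\le1$ and $\partial h_p/\partial p=\lambda(p)\Delta h_p$. Put
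\[ \mathbf X(p):=\big(X(p_0),X(p)-X(p_0)\big),\qquad \Phi(p):=\E\,h_p(\mathbf X(p)).\]
The distribution of $\mathbf X(p)$ is polynomial in $p$, so $\Phi$ is smooth. The claim is that $\Phi(p_1)\ge\Phi(p_0)-n^{-\theta}$, and it suffices to prove that $\Phi'\le n^{-\theta}$.

Fix $p<p_0$ and a small $\eta>0$. For $C\in\mathcal C$, let $I_C$ be the event that $C$ is $p$-shielded. Define $\mathbf X_C$ in the same way as $\mathbf X(p)$, but counting only the trails that avoid $V(C)$. Let $E_C$ be the event that all the following hold:
\begin{itemize}
\item $C$ is a trail of $T$, is $p$-shielded, and has no $p$-marked vertex;
\item exactly one vertex of $F$ has its label in $(p,p+\eta]$, and it lies on $C$.
\end{itemize}
On $E_C$, by (S2), the cycle $C$ is the only trail counted by $X(p)$ and not by $X(p+\eta)$. So the events $E_C$ are disjoint, and on $E_C$ we have $\mathbf X(p+\eta)=\mathbf X_C$ and $\mathbf X(p)=\mathbf X_C+(0,1)$. Off these events we still have $h_p(\mathbf X(p))\ge h_p(\mathbf X(p+\eta))$. Both $I_C$ and $\mathbf X_C$ are independent of the transitions and labels on $V(C)$. Letting $\eta\to0$, we obtain
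\begin{equation}\label{eq:russo}
\Phi'(p)\le\lambda(p)\,\E\,\Delta h_p(\mathbf X(p))-\sum_{C\in\mathcal C}|C|(1-p)^{|C|-1}w(C)\,\E\big[1_{I_C}\Delta h_p(\mathbf X_C)\big].
\end{equation}

If $I_C$ holds and $C$ is not a trail of $T$, then $\mathbf X_C=\mathbf X(p)$, again by (S2). Therefore
\[ \E\big[1_{I_C}\Delta h_p(\mathbf X_C)\big]\ge\E\,\Delta h_p(\mathbf X(p))-(1-\Prob(I_C))-w(C).\]
Substitute this into~\eqref{eq:russo}. By Proposition~\ref{prop:cycles}, the total coefficient of $\E\,\Delta h_p(\mathbf X(p))$ is at most zero. By Lemma~\ref{lem:shield} and the bound $w(C)\le\kappa^{2r}$, what remains is at most $O(L^{-2})+L\mu\kappa^{2r}=O(n^{-4\theta})$.
\end{proof}

\subsection{An induction on scales}
Fix $t_0\ge2$, and put
\[ \gamma:=\theta/4,\qquad b:=\frac{\gamma}{2\log t_0},\qquad \delta:=\frac b{6t_0},\]
so that $\delta<b<\gamma$. Implied constants, and the meaning of ``large'', may now depend on $\varepsilon$ and $t_0$. All estimates are uniform over $0<t\le t_0$.

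The error in Proposition~\ref{prop:poisson} is additive, whereas rates are sensitive to rare events. We therefore truncate. For real $N\ge1$ and a random variable $W$, let
\[ [W]_N:=\xi\cdot\min\{W,\lfloor b\log N\rfloor\},\]
where $\xi$ is a Bernoulli variable of mean $1-N^{-\gamma}$, independent of everything else and chosen afresh for each use of the brackets. Then $[W]_N\le W$, and $[W]_N$ is stochastically non-decreasing in both $W$ and $N$. Moreover,
\begin{equation}\label{eq:trunc}
\Prob([W]_N=0)\ge N^{-\gamma},\qquad t_0^{[W]_N}\le N^{\gamma/2},\qquad \rho([W]_N)\le N^{2\gamma},
\end{equation}
where the last bound comes from Lemma~\ref{lem:rate}(\ref{r3}).

\begin{lemma}\label{lem:truncpoisson}
Let $N$ be large, and let $Y$ be Poisson with mean $\lambda\le\delta\log N$. Then $\rho([Y]_N)\ge\lambda-N^{-\delta}$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\E\phi(Y)-\E\phi([Y]_N)&\le N^{-\gamma}\,\E\,t_0^Y+\E\big[t_0^Y\,1_{Y>b\log N}\big]\\
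&\le2N^{-b}\,\E(et_0)^Y\le2N^{-b+3\delta t_0}\le 2N^{-6\delta}.
\end{align*}
Since $\Prob(Y=0)\ge N^{-\delta}$, the result follows from Lemma~\ref{lem:rate}(\ref{r4}).
\end{proof}

Proposition~\ref{prop:poisson} says nothing about $p>1/(2A\log n)$. If we simply applied it to a sequence of ever smaller graphs, this range would be lost at every step. The next statement avoids that by leaving the first step unevaluated. In the inductive step, the first step of the smaller graph is evaluated inside the larger one.

\begin{proposition}\label{prop:induction}
There is a constant $K_0=K_0(\varepsilon,t_0)$ such that every $\varepsilon$-balanced weighted graph with $n\ge1$ vertices satisfies, for $0<t\le t_0$,
\begin{equation}\label{eq:ind}
\rho(c-1)+K_0\ge\rho\big([X(n^{-\delta})]_n\big)+\frac{1-\delta}2\log n.
\end{equation}
\end{proposition}

\begin{proof}
Let $K(n)$ be the least non-negative constant for which~\eqref{eq:ind} holds for all such $t$ and all $\varepsilon$-balanced weighted graphs with at most $n$ vertices. It is finite by~\eqref{eq:trunc}. We shall show that a graph $F$ with exactly $n$ vertices, where $n$ is large, satisfies~\eqref{eq:ind} with the constant $K(n/2)+O(n^{-\delta/2})$. This gives $K(2^{i+1})\le K(2^i)+O(2^{-i\delta/2})$ for large $i$, and so $K$ is bounded.

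If $F$ is rich, then Lemmas~\ref{lem:rich} and~\ref{lem:rate} give
\begin{equation}\label{eq:richrate}
\rho(c-1)\ge\frac{\lfloor L/40\rfloor}{1+t_0}\ge n^{2\gamma}+\log n,
\end{equation}
since $L\ge n^{8\gamma}$. By~\eqref{eq:trunc} this is more than enough. So assume that $F$ is not rich, and put
\[ p:=n^{-\delta},\quad N:=(1-n^{-1/4})\,pn,\quad X:=X(p),\quad X':=X(pN^{-\delta})-X(p).\]

Let $\mathcal F$ record the set of $p$-marked vertices and the transitions at all other vertices. Split off the unmarked vertices according to their transitions, and discard the $X$ trails that close up. This leaves an $\varepsilon$-balanced weighted graph $F'$ on the marked vertices. Let $n'$ be their number. Given $\mathcal F$, the remaining transitions form a random transition system of $F'$ with $c-X$ trails, and the labels divided by $p$ are independent uniform labels for $F'$. With these labels, $X'$ counts the trails of $F'$ that have no $N^{-\delta}$-marked vertex.

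Let $\Omega$ be the event that $N\le n'\le n/2$. Chernoff's inequality gives $1-\Prob(\Omega)\le\exp(-n^{1/4})$. Let $Y_0$ and $Y_1$ be Poisson variables with means $K(n/2)$ and $\frac{1-\delta}2\log N$, independent of each other and of everything else, and put
\[ W:=[X]_n+[X']_N+Y_1.\]
Condition on $\mathcal F$ and suppose that $\Omega$ holds. Then $F'$ satisfies~\eqref{eq:ind} with the constant $K(n/2)$, and the right side only decreases when $n'$ is replaced by $N$. Since $X$ is now constant and $X\ge[X]_n$, additivity shows that the conditional rate of $c-1+Y_0$ is at least that of $W$. Using Lemma~\ref{lem:rate}(\ref{r1}) and averaging, we get
\[ \E\phi(c-1+Y_0)\ge\E\big[1_\Omega\,\phi(W)\big]\ge\E\phi(W)-n^{t_0}\exp(-n^{1/4}).\]
The last step uses~\eqref{eq:trunc} and the independence of $Y_1$ from $\Omega$. As $\Prob(W=0)\ge1/n$, Lemma~\ref{lem:rate}(\ref{r4}) gives
\begin{equation}\label{eq:step1}
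\rho(c-1)+K(n/2)\ge\rho\big([X]_n+[X']_N\big)+\frac{1-\delta}2\log N-\frac1n.
\end{equation}

Now apply Proposition~\ref{prop:poisson} to $F$, with $p_0=p$, $p_1=pN^{-\delta}\ge n^{-\theta}$ and
\[ h(i,j):=n^{-\gamma}\,\E\phi([i]_n+[j]_N).\]
This function takes values in $[0,1]$ by~\eqref{eq:trunc}. We obtain
\[ \E\phi([X]_n+[X']_N)\ge\E\phi([X]_n+[Y]_N)-n^{-3\gamma},\]
where $Y$ is an independent Poisson variable with mean $\frac\delta2\log N-O(n^{-\delta}\log n)$. The sum $[X]_n+[Y]_N$ vanishes with probability at least $n^{-2\gamma}$. So Lemmas~\ref{lem:rate} and~\ref{lem:truncpoisson} give
\begin{equation}\label{eq:step2}
\rho\big([X]_n+[X']_N\big)\ge\rho([X]_n)+\frac\delta2\log N-O(n^{-\delta/2}).
\end{equation}
Finally, $\log N=(1-\delta)\log n-O(n^{-1/4})$. Combining~\eqref{eq:step1} and~\eqref{eq:step2} completes the proof.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
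Let $0<\varepsilon\le1/3$ and $t_0\ge2$. There is a constant $K$ such that every $\varepsilon$-balanced weighted graph $F$ with $n\ge2$ vertices satisfies
\[ \rho_t(c-1)\ge\frac12\log\frac n{\log n}-K\qquad(0\le t\le t_0).\]
Consequently, with $a:=e^{-2K}$,
\begin{align*}
Q(F;\x,t)&\le\Big(\frac{a\,n}{\log n}\Big)^{(t-1)/2}&&\text{for }0\le t\le1,\\
Q(F;\x,t)&\ge\Big(\frac{a\,n}{\log n}\Big)^{(t-1)/2}&&\text{for }1\le t\le t_0.
\end{align*}
The same bounds hold for $Q(Z(\bG);\x,t)$ whenever $\bG$ is a connected ribbon graph with $n$ edges and $\varepsilon$-balanced weights.
\end{theorem}

\begin{proof}
By continuity we may assume that $t>0$. Rates are non-negative, so we may assume that $n$ is large, and by~\eqref{eq:richrate} that $F$ is not rich. Apply Proposition~\ref{prop:poisson} with $p_0=1/(2A\log n)$, $p_1=n^{-\delta}$ and $h(i,j)=n^{-\gamma}\E\phi([j]_n)$. Since $X(p_1)\ge X(p_1)-X(p_0)$, we get
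\[ \E\phi([X(n^{-\delta})]_n)\ge\E\phi([Y]_n)-n^{-3\gamma},\]
where $Y$ is Poisson with mean $\frac12\log(n^\delta/\log n)-O(1)$. By Lemmas~\ref{lem:rate} and~\ref{lem:truncpoisson},
\[ \rho\big([X(n^{-\delta})]_n\big)\ge\frac12\log\frac{n^\delta}{\log n}-O(1).\]
The result now follows from Proposition~\ref{prop:induction}.
\end{proof}

\section{Extremal graphs}\label{sec:sharp}
In this section we allow higher degrees. Fix $\Delta\ge4$ and a set of vertices with prescribed even degrees between $4$ and $\Delta$. Let the sum of the degrees be $2m$, where $m$ is large in terms of $\Delta$. A \emph{configuration} is a graph obtained by joining the $2m$ half-edges in pairs. All configurations have the same transition systems.

Put $g:=\lfloor\log m/(2\log\Delta)\rfloor$, and let $\mathcal G$ be the set of configurations of girth greater than $g$. Two edges are \emph{far apart} if every path from an end of one to an end of the other has length at least $g$. Each edge is far apart from all but at most $4\Delta^g\le4\sqrt m$ edges. A \emph{switching} replaces two edges by one of the two other pairings of their four half-edges.

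\begin{lemma}\label{lem:switch}
The set $\mathcal G$ is non-empty, and it is closed under switching two edges that are far apart.
\end{lemma}

\begin{proof}
Switch two edges $e$ and $f$ that are far apart in a configuration of girth $k$, and consider a cycle through a new edge. If it contains a path of old edges from an end of $e$ to an end of $f$, then its length exceeds $g$. Otherwise it consists of both new edges, a path joining the ends of $e$, and a path joining the ends of $f$. In that case its length is at least $2k$. This proves the second assertion.

For the first we argue as Erd\H os and Sachs~\cite{ES} did. Choose a configuration with the largest girth $k$ and, subject to this, with the fewest cycles of length $k$. Suppose that $k\le g$. Switching an edge of a shortest cycle with an edge far from it destroys that cycle and creates no cycle of length at most $k$, a contradiction.
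\end{proof}

\begin{proposition}\label{prop:girth}
Fix a transition system $T$, and choose a configuration uniformly at random from $\mathcal G$. Then $c(T)-1$ is stochastically dominated by a Poisson variable with mean
\[ \lambda_m:=\frac{\log(m/g)+1}{2(1-8/\sqrt m)}=\frac12\log\frac m{\log m}+O_\Delta(1).\]
\end{proposition}

\begin{proof}
Let $\mathcal G_j$ be the set of configurations in $\mathcal G$ for which $c(T)=j+1$. Take $j\ge1$ and a member of $\mathcal G_j$. At least $j$ of its trails have length at most $m/2$, and every trail has length greater than $g$. Choose a trail $D$ of length $\ell\le m/2$, an edge $e$ of $D$, an edge $f$ outside $D$ and far from $e$, and one of the two switchings of $e$ and $f$. The switching merges two trails, so by Lemma~\ref{lem:switch} it produces a member of $\mathcal G_{j-1}$. Send mass $1/(2\ell(m-\ell))$ to that configuration.

For each $D$ there are at least $2\ell(m-\ell-4\sqrt m)$ such switchings. So each member of $\mathcal G_j$ sends total mass at least $j(1-8/\sqrt m)$.

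After the switching, the $\ell$ pairs of $T$ that formed $D$ are consecutive on a longer trail, and this set of pairs determines the switching. A configuration has at most $m$ such sets for each $\ell$. So each member of $\mathcal G_{j-1}$ receives total mass at most
\[ \sum_{g<\ell\le m/2}\frac m{2\ell(m-\ell)}=\frac12\sum_{g<\ell\le m/2}\Big(\frac1\ell+\frac1{m-\ell}\Big)\le\frac{\log(m/g)+1}2.\]
Hence $j|\mathcal G_j|\le\lambda_m|\mathcal G_{j-1}|$. Thus the ratio of $|\mathcal G_j|$ to $\lambda_m^j/j!$ is non-increasing in $j$, which implies the stochastic domination.
\end{proof}

Our second main result follows by averaging.

\begin{theorem}\label{thm:sharp}
Fix a degree sequence as above, a number $t\ge0$, and any probability distribution for $T$. Then some connected simple configuration satisfies
\[ \rho_t(c(T)-1)\le\frac12\log\frac m{\log m}+O_\Delta(1).\]
In particular, there is an absolute constant $a'$ with the following property. For every large $n$, every $t\ge0$, and every choice of non-negative weights summing to one at each of $n$ edges, some connected ribbon graph $\bG$ on these edges satisfies
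\[ Q(Z(\bG);\x,t)\ge\Big(\frac{a'n}{\log n}\Big)^{(t-1)/2}\]
if $t\le1$, and the reverse inequality if $t\ge1$.
\end{theorem}

\begin{proof}
Choose a uniformly random member of $\mathcal G$, independently of $T$. By Proposition~\ref{prop:girth}, $\E\phi(c-1)\le\E\phi(Y)$, where $Y$ is Poisson with mean $\lambda_m$. So some member of $\mathcal G$ satisfies the same inequality, and for it $\rho_t(c-1)\le\lambda_m$.

If this configuration is disconnected, switch two edges from different components. For every $T$ this merges two trails. It therefore merges the two components and does not increase the rate. By Lemma~\ref{lem:switch} we remain in $\mathcal G$, whose members are simple. Repeating this gives the first assertion. The second is the case $\Delta=4$, $m=2n$, translated as in Section~\ref{sec:prelim}.
\end{proof}

\section{Euler tours and activities}\label{sec:euler}
A vertex of even degree $d$ has $(d-1)!!$ transitions. Our third main result determines how large a proportion of the transition systems can be Euler tours.

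\begin{theorem}\label{thm:euler}
Let $G$ be a graph with $m\ge2$ edges whose degrees $d_v$ are all even and at least four, and let $T$ be a uniformly random transition system of $G$. Then for every $t_0\ge2$,
\[ \rho_t(c(T)-1)\ge\frac12\log\frac m{\log m}-O_{t_0}(1)\qquad(0\le t\le t_0).\]
In particular, the number of Euler tours of $G$ is at most an absolute constant times
\begin{equation}\label{eq:euler}
\sqrt{\frac{\log m}m}\ \prod_v(d_v-1)!!.
\end{equation}
Conversely, if $d_v\le\Delta$ for all $v$ and $m$ is large in terms of $\Delta$, then some simple graph with the same degrees has at least $a_\Delta$ times~\eqref{eq:euler} Euler tours, where $a_\Delta>0$ depends only on $\Delta$.
\end{theorem}

\begin{proof}
We may assume that $m\ge6$. Generate $T$ in two steps. First, independently at each vertex $v$, partition the half-edges uniformly at random into $\lfloor d_v/4\rfloor$ quadruples and at most one pair. Second, split each quadruple uniformly at random into two pairs. By symmetry, $T$ is uniform.

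Condition on the first step. Make each quadruple a vertex, split off the pairs, and discard any trails that close up. The result is a $4$-regular graph with $n=\sum_v\lfloor d_v/4\rfloor$ vertices, where $m/3\le n\le m/2$. The second step chooses a uniform transition system of this graph, which has at most $c(T)$ trails. Apply Theorem~\ref{thm:main} with $\varepsilon=1/3$, and average the resulting lower bound for $\E\phi(c(T)-1)$ over the first step. This proves the first assertion.

Since $\rho_0(c-1)=-\log\Prob(c=1)$, the bound~\eqref{eq:euler} is the case $t=0$. The converse is the case $t=0$ of Theorem~\ref{thm:sharp}.
\end{proof}

Taking $t=0$ and $t=1$ in Theorems~\ref{thm:main} and~\ref{thm:sharp} gives the next two corollaries.

\begin{corollary}
The maximum number of Euler tours of a $4$-regular graph with $n$ vertices is $\Theta(3^n\sqrt{\log n/n})$. So is the maximum number of bases of $Z(\bG)$ over connected ribbon graphs $\bG$ with $n$ edges.
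\end{corollary}

\begin{corollary}
Keep, delete or half-twist each edge of a connected ribbon graph with $n$ edges, independently and with fixed positive probabilities. The minimum over all such ribbon graphs of the expected number of boundary components is $\frac12\log n-\frac12\log\log n+O(1)$.
\end{corollary}

We end by returning to the activities expansion. At each point $s\ge3/2$, the least possible value of the generating function of activities is that of a Poisson variable with mean $\log n-\log\log n+O(1)$.

\begin{corollary}
Fix $s\ge3/2$. Let $\bG$ range over the connected ribbon graphs with $n$ edges, let $\prec$ be any total ordering of the edges, and let $B$ be a uniformly random basis of $Z(\bG)$. Then
\[ \min_{\bG}\ \E\,s^{|\act_\prec(B)|}=\Theta\Big(\Big(\frac n{\log n}\Big)^{s-1}\Big).\]
\end{corollary}

\begin{proof}
Put $t:=2s-2\ge1$, and let $F$ be the medial graph of $\bG$. By Theorem~\ref{thm:mmn} the expectation equals $Q(F;t)/Q(F;0)$. So the lower bound follows from Theorem~\ref{thm:main}.

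For the upper bound, take $\Delta=4$ and $m=2n$ in Proposition~\ref{prop:girth}. Over $F\in\mathcal G$, the average of $3^{-n}Q(F;t)$ is at most $e^{\lambda_m(t-1)}$, and the average of $3^{-n}Q(F;0)$ is at least $e^{-\lambda_m}$. Hence some $F$ satisfies $0<Q(F;t)\le e^{\lambda_mt}Q(F;0)$. This graph has an Euler tour, so it is the medial graph of a connected ribbon graph.
\end{proof}

\begin{remark}
The bound~\eqref{eq:euler} holds for all degrees, but we have shown it to be sharp only for bounded degrees. Our arguments also do not determine the leading constants.
\end{remark}

\end{document}
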